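# Estimating the Sizes of Higher-Order Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a large class of scalar Feynman graphs, with any number of loops, can be estimated to any prescribed accuracy by a randomized algorithm whose cost is polynomial in the number of lines. The class contains every convergent Euclidean graph whose superficial degree of divergence is at least $-D$. The method extends to logarithmic ultra-violet subdivergences and to sums over cuts in deep-inelastic scattering. There it also bounds, to all orders, the enhancement caused by a steep parton density. Some restriction on the graphs is necessary: for general convergent graphs, even an exponentially crude estimate is NP-hard.

## I. INTRODUCTION

Three facts motivate this work:

- To judge the error of a perturbative prediction, one needs the sizes of graphs that have not been calculated.
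- An estimate is most useful if its own error is under control.
- The existing general methods that control the error have a cost that grows exponentially with the size of the graph.

Collins and Freund [1] proposed reading the size of a graph from its integrand, at a cost that should rise as slowly as possible with the order. They treated a renormalized self-energy and a sum over cuts in deep-inelastic scattering. Both examples were at one loop, and the accuracy was judged informally to be a factor of about 2.

Bounds valid to all orders are known [2,3], but their guaranteed accuracy is only a factor exponential in the order. Much better predictions come from empirical fits [4]. Tropical Monte-Carlo integration [5,6] reaches any accuracy, but it first tabulates all $2^N$ subgraphs of a graph with $N$ lines. General subtraction methods [7] enumerate sectors or cones.

Borinsky asked whether a polynomial algorithm exists [5], and later noted that all known algorithms for individual graphs remain exponential [8]. His sampler for the sum of all graphs [8] takes polynomial time per sample, but its variance grows rapidly with the order. Moult and Wang [9] added annealing and report a power-law cost up to 325 loops. That is a numerical finding, in a theory without subdivergences.

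Here we prove the following:

- Convergent Euclidean graphs with degree of divergence at least $-D$ can be estimated to any relative accuracy in polynomial time. So can massive graphs of any fixed degree at bounded momenta (Sec. II C).
- With any number of logarithmic subdivergences, the same holds for the leading pole in dimensional regularization. Its coefficient bounds all the other Laurent coefficients, and any fixed number of these can be estimated. If the order of the pole is bounded, so can the $\overline{\rm MS}$ renormalized graph (Sec. II D).
- Corresponding statements hold for sums over cuts integrated with a parton density (Sec. III).
- For unrestricted convergent graphs, Borinsky's question has a negative answer unless NP = RP (Sec. IV).

Two ingredients are known. Integrands of Euler type with positive coefficients are log-concave in logarithmic variables (see [10]), and suitably bounded log-concave functions can be integrated by random walks [11,12]. We supply the uniform bounds that connect these facts. We then use convexity a second time to remove the regulator. The results are theoretical, and no numerical implementation is reported.

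## II. EUCLIDEAN GRAPHS IN SCALAR THEORIES

### A. Representation

Let $G$ be a connected graph with $N$ lines and $L$ loops. Line $e$ has the propagator $(k_e^2+m_e^2)^{-\nu_e}$, with $\nu_e>0$ and $m_e\ge0$. The Euclidean momenta $p_v$ entering the vertices are arbitrary and may be exceptional. At least one mass or momentum is non-zero. For a set of lines $\gamma$ with $L(\gamma)$ loops, put

$$\omega(\gamma)=\sum_{e\in\gamma}\nu_e-\frac D2L(\gamma),\qquad \omega=\omega(G).$$

The superficial degree of divergence is $-2\omega$.

We use the measure $d^Dk/\pi^{D/2}$ for each loop and write the Feynman parameters as $\alpha_e=e^{y_e}$. The standard parametric formula [13] becomes

$$I=\frac{\Gamma(\omega)}{\prod_e\Gamma(\nu_e)}\,J,\qquad J=\int d^{N-1}y\;e^{-\Phi(y)},\tag{1}$$

$$\Phi=\Big(\frac D2-\omega\Big)\ln U+\omega\ln F-\sum_e\nu_ey_e .\tag{2}$$

Here $U$ is the sum, over spanning trees, of the product of the $\alpha_e$ outside the tree. The polynomial $F$ also has non-negative coefficients, and

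$$V\equiv F/U=\min\sum_e\alpha_e(k_e^2+m_e^2),\tag{3}$$

where the minimum is over all routings of the external momenta. A common shift of the $y_e$ leaves $\Phi$ unchanged. We identify vectors that differ by such a shift, integrate at $y_N=0$, and use the norm $\|y\|=\max_e y_e-\min_e y_e$.

The logarithm of a positive sum of exponentials of linear functions is convex. Therefore

$$\Phi\ \text{is convex if}\quad 0\le\omega\le D/2 .\tag{4}$$

All inputs are rational. We define the *size* $n$ of the problem as the sum of $N$, $D$, $\sum\nu_e$, the common denominator of $D/2$ and the $\nu_e$, and the number of binary digits in the kinematic data. A large ratio of scales thus enters only through its logarithm. We write "poly" for a quantity bounded by a fixed polynomial in $n$.

A quantity *can be estimated* if a randomized algorithm attains the stated accuracy, with probability at least $3/4$, in time polynomial in $n$ and $1/\eta$. Here $0<\eta<1$ is the accuracy parameter. Taking the median of repeated runs makes the probability of failure exponentially small.

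### B. Asymptote of the integrand

We need the usual power counting in Hepp sectors [14], with control of the constants. Order the lines by increasing $y_e$, and let $\gamma_k$ consist of the first $k$ lines. Let $\ell_k\ge0$ be the gap between the $k$th and the $(k+1)$th values of $y_e$.

Set $\chi(\gamma)=1$ if $\gamma$ contains all massive lines and the external momenta can be routed entirely within $\gamma$. Otherwise set $\chi(\gamma)=0$.

The largest monomial of $U$ comes from the minimum spanning tree. It contains the $k$th parameter exactly when $L(\gamma_k)>L(\gamma_{k-1})$. The polynomial $U$ lies between this monomial and $2^N$ times it.

Now let $k$ be the first index with $\chi(\gamma_k)=1$, and let $\alpha_*$ be the $k$th parameter. Routing the momenta through a forest in $\gamma_k$ gives

$$V\le N(m_{\max}^2+P^2)\,\alpha_*,\qquad P=\sum_v|p_v| .$$

Every line outside $\gamma_{k-1}$ has $\alpha_e\ge\alpha_*$. Since $\chi(\gamma_{k-1})=0$, at least one of the following holds:

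- One of these lines is massive. Then $V\ge m_e^2\alpha_*$.
- Some component of $\gamma_{k-1}$, possibly an isolated vertex, receives a net external momentum $p\ne0$. In every routing, some line leaving it carries at least $|p|/N$. Then $V\ge p^2\alpha_*/N^2$.

A non-zero mass, or a non-zero sum of the rational momenta, has magnitude at least $e^{-\rm poly}$. Hence $|\ln(V/\alpha_*)|\le{\rm poly}$.

We insert these approximations in Eq. (2) and sum by parts. This gives $|\Phi-\Phi^{\rm as}|\le B$ for a computable integer $B\le{\rm poly}$, where

$$\Phi^{\rm as}(y)=\sum_{k=1}^{N-1}\ell_k\,\bar\omega(\gamma_k),\qquad \bar\omega(\gamma)=\omega(\gamma)-\omega\chi(\gamma).\tag{5}$$

So $J$ converges exactly when $\bar\omega(\gamma)>0$ for every non-empty proper $\gamma$. Each such $\bar\omega$ is then at least $1/n$, and

$$t(y)\equiv\Phi(y)+B\ \ge\ \Phi^{\rm as}(y)\ \ge\ \|y\|/n,\qquad t(0)\le2B.\tag{6}$$

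### C. Estimate

Assume that $J$ converges and that $0\le\omega\le D/2$. Let $\langle\cdot\rangle$ denote the average with density $e^{-\Phi}/J$.

Convexity gives $e^{-t(y)/2}\le e^{B}e^{-t(y/2)}$. Integrating over $y$, we find $\langle e^{t/2}\rangle\le2^{N-1}e^B$. With $t_0=2B+2N$, it follows that

$${\rm Prob}(t>u)\le\tfrac12e^{(t_0-u)/2},\qquad\langle t^2\rangle\le(t_0+2)^2 .\tag{7}$$

Let $s$ be the least integer with $s\ge(t_0+2)^2/\eta$. Consider the convex body

$$\mathcal K=\{(y,z)\in\mathbb R^{N-1}\times\mathbb R^s:\ 0\le z_i\le1-t(y)/s\ \text{ for all } i\}.$$

Its volume is $\int d^{N-1}y\,(1-t/s)_+^s$. For $t\ge0$,

$$e^{-t}(1-t^2/s)\le(1-t/s)_+^s\le e^{-t}.$$

The first inequality is trivial for $t>s$. For $t\le s$ it follows from $e^t\ge(1+t/s)^s$ and Bernoulli's inequality. With Eq. (7) we obtain

$$(1-\eta)J\le e^B\,{\rm Vol}\,\mathcal K\le J.\tag{8}$$

For the same reason, the $y$ coordinate of a uniform point of $\mathcal K$ has a distribution within total variation distance $\eta$ of $e^{-\Phi}/J$.

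We now use the theorem of Dyer, Frieze and Kannan [11]. Suppose that a convex body is specified by an inner ball, an outer ball and a weak membership test. Such a test may err within a prescribed distance of the boundary [15]. Then a randomized algorithm finds the volume to relative accuracy $\eta$, and samples the body to within total variation distance $\eta$. Its cost is polynomial in the dimension, in $1/\eta$, and in the number of digits describing the balls.

These hypotheses hold for $\mathcal K$:

- By Eq. (6), $\mathcal K$ lies in the box $|y_e|\le ns$, $0\le z_i\le1$.
- Eq. (2) gives $\sum_e|\partial\Phi/\partial y_e|\le2\sum\nu_e\le 2n$. So $t\le2B+1\le s/2$ when all $|y_e|\le1/(2n)$. The product of this cube with $0\le z_i\le\frac12$ lies in $\mathcal K$.
- Let $\mathcal L$ be the Laplacian of $G$ with conductances $1/\alpha_e$ and one vertex removed. Then $U=\det\mathcal L\,\prod\alpha_e$ and $V=p^T\mathcal L^{-1}p+\sum m_e^2\alpha_e$. In the outer box we round the $\alpha_e$ to rationals of polynomial length and do this linear algebra exactly. The gradient bound controls the rounding error, so we have a weak membership test.

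A reweighting handles $\omega>D/2$ when all masses are at least $m>0$. Put $S=\sum m_e^2\alpha_e$. The function

$$\Phi'=\frac D2\ln F+\Big(\omega-\frac D2\Big)\ln S-\sum\nu_ey_e$$

is convex, and it has the same asymptote and gradient bound as $\Phi$. The preceding argument therefore applies to it. The remaining weight is $e^{\Phi'-\Phi}=(S/V)^{\omega-D/2}$. By Eq. (3) it lies between $1/\kappa$ and 1, where

$$\kappa=(1+P^2/m^2)^{\omega-D/2}.$$

It suffices to find its average to within $\eta/\kappa$, which we do by sampling. We have proved:

**Result 1.** *If $J$ converges and $0\le\omega\le D/2$, then $J$ can be estimated to relative accuracy $\eta$, for arbitrary masses and Euclidean momenta. If $\omega>D/2$ and all lines are massive, the same holds at a cost that is also polynomial in $\kappa$.*

For $\omega>0$ this gives $I$. For $\omega=0$ it gives the coefficient of the overall logarithmic divergence, called the period.

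The first statement covers graphs without UV subdivergences or IR divergences that have four to eight legs in $(\phi^4)_4$, or three to six legs in $(\phi^3)_6$. The second covers any fixed larger number of legs in the massive theories, at fixed $P/m$. It also covers every convergent massive graph at zero momentum, where $\kappa=1$.

### D. Renormalization

Now set $D=D_0-2\epsilon$. A subscript 0 refers to $\epsilon=0$, and $n$ is the size at $\epsilon=0$. We assume:

- $0\le\omega_0<D_0/2$.
- UV divergences are at most logarithmic: $\omega_0(\gamma)\ge0$ for all $\gamma$.
- There is no IR divergence: $\omega_0(\gamma)>\omega_0$ for every proper $\gamma$ with $\chi(\gamma)=1$.

A non-empty $\gamma$ with $\omega_0(\gamma)=0$ is called divergent, and this includes $G$ when $\omega_0=0$. Let $d$ be the greatest length of a strictly increasing chain of divergent subgraphs. Then

$$I(\epsilon)=\epsilon^{-d}\,(c_0+c_1\epsilon+c_2\epsilon^2+\cdots).$$

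Result 1 applies at small positive $\epsilon$, at a cost polynomial in $1/\epsilon$. This would be useless if the leading pole dominated only at exponentially small $\epsilon$, and power counting alone does not exclude that. Convexity does. In Appendices A1–A3 we prove that

$$c_0>0,\qquad|c_j|\le c_0M^j\quad\text{for all }j,\qquad M\le{\rm poly},\tag{9}$$

where the polynomial does not depend on $d$.

To extract $c_0,\dots,c_k$, choose a small $\sigma$ with $1/\sigma$ an integer. By Eq. (9), $I(\sigma)/I(2\sigma)$ is close to $2^d$ once $\sigma M$ is small, and this determines $d$. Next estimate $\epsilon^dI$ at $\epsilon=\sigma,2\sigma,\dots,(k+1)\sigma$, to relative accuracy $(\sigma M)^{k+1}$.

These numbers differ from the values of the Taylor polynomial of degree $k$ by at most $C_kc_0(\sigma M)^{k+1}$. Here and below, $C$ denotes a constant that depends only on its subscript, if any. Interpolation then gives each $c_j$, $j\le k$, with error at most

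$$C_kc_0(\sigma M)^{k+1}\sigma^{-j}\le C_kc_0\,\sigma M^{k+1}.$$

So $1/\sigma$ need only be of order $M^{k+1}/\eta$.

The $\overline{\rm MS}$ renormalized graph $I_R$ is a polynomial in such coefficients, taken from quotients of $G$ and of its divergent subgraphs. Appendix A4 shows that $c_0$ also controls every term of this polynomial. Altogether:

**Result 2.** *Under the three assumptions above, Eq. (9) holds. For fixed $k$ and arbitrary $d$ and $L$, the coefficients $c_0,\dots,c_k$ can be estimated to within $\pm\eta c_0$. For fixed $d$ and arbitrary $L$, the renormalized graph satisfies $|I_R|\le C_d\,({\rm poly})^dc_0$ and can be estimated to within $\pm\eta c_0$.*

An additive error is appropriate for $I_R$, since it can pass through zero as the scale $\mu$ varies.

The unit $c_0$ extends the "natural size" of Ref. [1] to all orders. For the one-loop self-energy of $(\phi^3)_4$ we have $c_0=1$. Restoring the coupling, measure and symmetry factor gives $g^2/32\pi^2$, the size found there.

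The choice of scale also becomes quantitative. If the only divergence is the overall one, then

$$I_R=c_0L\ln(\mu^2/\mu_*^2),\qquad \ln\mu_*^2=-\gamma_E-\frac{c_1}{Lc_0}.$$

Hence the scale $\mu_*$ at which the graph vanishes can be estimated to relative accuracy $\eta$.

### E. Consequence for gauge theories

Consider a four-dimensional Euclidean graph in Feynman gauge that has only quark–gluon vertices. A quark propagator is $(k^2+m^2)^{-1/2}$ times a unitary matrix, and each $\gamma_\mu$ is unitary. Each gluon index takes four values, and each closed trace has modulus at most 4.

Suppose there are $n_g$ gluon lines and $n_q$ quark loops. Apart from coupling, measure and color factors, every spinor component of the graph is then bounded by $4^{n_g+n_q}I$. Here $I$ is the scalar graph with $\nu_e=\frac12$ on quark lines and $\nu_e=1$ on gluon lines. Result 1 estimates this bound whenever $I$ converges and $\omega\le2$. It is only an upper bound, since cancellations in the numerator are ignored.

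## III. SUMS OVER CUTS IN DEEP-INELASTIC SCATTERING

We next turn to Minkowski space. Take a scalar forward-scattering graph with all $\nu_e=1$ and with $\omega_0=1$. This is the power counting for two $\phi^2$ currents and two parton legs in both $(\phi^3)_6$ and $(\phi^4)_4$.

The current has $q^2=-Q^2$, the parton has fixed $p^2\le0$, and $z=Q^2/(2p\cdot q)$. At $p\cdot q=0$ the graph is Euclidean, and we require it to satisfy the assumptions of Sec. II D there. The symbols $I$, $J$, $d$, $c_0$ and $\langle\cdot\rangle$ refer to this Euclidean graph.

The sum over all cuts is the imaginary part of the amplitude $A(z)$. It is a distribution, so, as in Ref. [1], we integrate it with a parton density:

$$W=\int\frac{d\xi}{\xi}\,f(\xi)\,\frac1\pi\,{\rm Im}\,A(x/\xi).$$

We take $f$ to be twice continuously differentiable, zero for $\xi\ge1$, and non-increasing for $\xi\ge x$. Its steepness is measured by a number $0<\delta\le1$ such that

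$$|(\xi\partial_\xi)^jf(\xi)|\le f(x)\,\delta^{-j}\qquad(\xi\ge x,\ \ j=1,2).\tag{10}$$

For $f=(1-\xi)^6$ one may take $\delta=(1-x)/6$. Thus $\delta$ plays the part of the quantity $\delta u$ of Ref. [1].

### A. Combining the cuts

The minimum in Eq. (3) is quadratic in the external momenta. Its continuation to Minkowski space is

$$V=V_E-2p\cdot q\;T,\qquad V_E=\sum m_e^2\alpha_e+Q^2R_q-p^2R_p .$$

The polynomial $UR_q$ is the sum over spanning two-forests that separate the two current vertices. The polynomial $UR_p$ is the same sum for the parton vertices. The polynomial $UT$ is a sum, with signs, over the two-forests that separate both pairs. Hence $|T|\le R_q$, and

$$A(z)=I\,\big\langle(1-X/z-i0)^{-\omega}\big\rangle,\qquad X=\frac{Q^2T}{V_E}\in[-1,1].\tag{11}$$

Representations of this type are due to Nakanishi [13] and Radyushkin [16]. Their use here is that the average is over a density that we can sample.

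Write $\omega=1+a$ with $a=L\epsilon$, and put $u=X/z-1$. As distributions,

$$\frac{\Gamma(\omega)}\pi\,{\rm Im}\,(-u-i0)^{-\omega}=\frac{d}{du}\,\frac{u_+^{-a}}{\Gamma(1-a)} .$$

After integration with $f$, the kernel is bounded uniformly in $X$ and in the imaginary displacement. We may therefore integrate over $\xi$ inside the average. One integration by parts gives

$$W=J\,\langle O(X)\rangle,\qquad O(X)=-\int_0^\infty\frac{du\;u^{-a}}{\Gamma(1-a)}\,\frac{d}{du}\,\frac{f\big(x(1+u)/X\big)}{1+u},\tag{12}$$

with $O=0$ for $X\le x$. All cancellations between real and virtual cuts have already occurred in this formula.

### B. Size of the sum

The function $f(x(1+u)/X)/(1+u)$ is non-increasing in $u$. Its total fall is at most $f(x)$, and by Eq. (10) its slope is at most $2f(x)/\delta$ in magnitude. For $0\le a<1$, the integral in Eq. (12) is largest when the whole fall occurs in $0<u<\delta/2$. Therefore

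$$0\le O\le\frac{(2/\delta)^{L\epsilon}}{\Gamma(2-L\epsilon)}\,f(x).\tag{13}$$

For a convergent graph we may set $\epsilon=0$, and then

$$W=I\,\big\langle f(x/X)\,\theta(X>x)\big\rangle,\qquad0\le W\le I\,f(x).\tag{14}$$

For a divergent graph, write $W=\epsilon^{-d}\sum_jw_j\epsilon^j$. Appendix A5 proves that

$$|w_j|\le C\,3^d\,c_0f(x)\,\big[M\ln(2/\delta)\big]^j,\qquad M\le{\rm poly}.\tag{15}$$

At small positive $\epsilon$, Result 1 gives $J$. Sampling gives the average of $O$, which is a bounded one-dimensional integral. Eq. (15) justifies the interpolation used in Sec. II D, and Appendix A4 supplies the counterterms. We conclude:

**Result 3.** *Eqs. (14) and (15) hold at every loop order. For fixed $d$, the renormalized sum over cuts satisfies*

$$|W_R|\le C_d\,c_0f(x)\,[{\rm poly}\cdot\ln(2/\delta)]^d .$$

*Given routines for $f$ and $f'$, it can be estimated to within $\pm\eta c_0f(x)$, at a cost that is also polynomial in $1/\delta$ and $1/x$.*

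### C. Interpretation

Collins and Freund traced a large one-loop correction to the steepness of the parton density. The same mechanism underlies later work on threshold enhancement [17]. For the present class of graphs it is now limited at every order. A convergent graph is never enhanced above $If(x)$, however steep $f$ may be. A graph with a pole of order $d$ gains at most $d$ powers of $\ln(1/\delta)$.

This power is attained within the class. Take a massless line in series with $d$ one-loop bubbles, in four dimensions, carrying the momentum $p+q$ with $p^2=0$. Then $X=1$. For $f=(1-\xi)^6$ and $x\to1$, Eq. (12) gives $w_d\simeq c_0f(x)\,[d\ln(1/\delta)]^d/d!$.

Initial-state collinear singularities are regulated here by the masses or by $p^2$. They have not been subtracted, and their logarithms are included in $M$.

## IV. GRAPHS THAT CANNOT BE ESTIMATED QUICKLY

When $\omega>D/2$, the coefficient of $\ln U$ in Eq. (2) is negative, and the argument for convexity fails. The obstruction is real. In a strongly convergent graph, large momenta tend to flow through as few lines as possible, and finding those lines is a hard combinatorial problem.

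Given a connected graph with some marked vertices, let $s_0\ge1$ be the least number of edges in a tree joining them. There is a constant $\rho_0>1$ such that approximating $s_0$ within a factor $\rho_0$ is NP-hard [18]. This is the Steiner tree problem, with any edges of length 2 subdivided.

From an instance of it we build a graph of $(\phi^4)_4$ with unit mass:

- Replace each vertex by a path of new "light" edges, with one original, "heavy", edge attached at each point of the path. All valences are now at most 3. Mark one point on each path that replaces a marked vertex. Let $E$ be the total number of edges.
- Replace each light edge by a chain of 3 propagators, and each heavy edge by a chain of $K=E^2$ propagators. Thus $E\le N\le E^3$.
- Add external legs until every vertex has valence 4.
- Inject the same momentum, of magnitude $\Lambda=E^b$ along a fixed axis, at all marked vertices but one. Remove the total at the last one. All other legs have zero momentum. Here $b\ge2$ is a fixed integer.

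For an upper bound on $I$, note that a net momentum of at least $\Lambda$ crosses any cut that separates marked vertices. At every point of loop-momentum space, the edges with $|k|\ge\Lambda/E$ must therefore contain a tree joining the marked vertices. This tree has at least $s_0$ heavy edges.

Extend it to a spanning tree, of which there are at most $2^E$, and use the momenta of the remaining edges as loop momenta. Since $\int d^4k\,\pi^{-2}(k^2+1)^{-\nu}\le\frac12$ for $\nu\ge3$, the graph converges and

$$I\le2^E\,(E/\Lambda)^{2Ks_0}.\tag{16}$$

For a lower bound, take a tree that joins the marked vertices with exactly $s_0$ heavy edges. Extend it to a spanning tree, and restrict every loop momentum to $|k|\le E^{-2}$. Each loop then contributes a volume $E^{-8}/2$. An edge outside the joining tree has $|k|\le1/E$, so it contributes at least $1/e$. An edge in that tree has $k^2+1\le(2E\Lambda)^2$. Hence

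$$I\ge(2eE^8)^{-E}\,(2E\Lambda)^{-2Ks_0-6E}.\tag{17}$$

For large $E$, these bounds give

$$\Big(1-\frac1b\Big)s_0-o(1)\ \le\ \frac{-\ln I}{2K\ln\Lambda}\ \le\ \Big(1+\frac2b\Big)s_0+o(1).$$

An error in $I$ by a factor $\exp(N^{2/3})\le e^K$ changes the middle expression only by $o(1)$. For large enough $b$, such an estimate would approximate $s_0$ within the factor $\rho_0$. Therefore:

**Result 4.** *It is NP-hard to approximate convergent Euclidean graphs of $(\phi^4)_4$ within a factor $\exp(N^{2/3})$. This is so even for unit mass and external momenta bounded by a fixed power of $N$. No randomized polynomial algorithm can do it unless NP = RP.*

In these graphs the number of legs, and hence $\omega$, grows with $N$.

## V. CONCLUSIONS

- For a broad class of scalar graphs, the estimates sought in Ref. [1] can be made at any loop order, with a guaranteed error and at polynomial cost.
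- The coefficient of the leading pole is a computable natural size. It bounds the other Laurent coefficients, the renormalized graph and the sum over cuts.
- A steep parton density produces at most one logarithm for each order of the UV pole.
- No comparable algorithm exists for all convergent graphs, unless NP = RP.
- Several cases remain open. They include power divergences (and thus self-energy subgraphs in $(\phi^4)_4$ and $(\phi^3)_6$), finite parts with unbounded $d$, and collinear subtractions. Also open are massless graphs at fixed $\omega>D/2$, relative accuracy with numerators, and the sum over all graphs.

The polynomials obtained here have high degree. A practical program would apply a log-concave sampler [12] directly to Eq. (2).

## APPENDIX A: BOUNDS ON THE LAURENT COEFFICIENTS

Let $d'$ be the greatest length of a chain of *proper* divergent subgraphs. Thus $d'=d-1$ if $\omega_0=0$, and $d'=d$ otherwise. Put $h(\epsilon)=\epsilon^{d'}J(\epsilon)$ and $r=1/(4n^2)$. From Eqs. (2) and (5),

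$$\Phi_\epsilon=\Phi_0+\epsilon\Psi,\qquad\Psi=L\ln V-\ln U,$$

$$\bar\omega_\epsilon(\gamma)=\bar\omega_0(\gamma)+\epsilon\,[L(\gamma)-L\chi(\gamma)].$$

For $|\epsilon|\le r$, a proper divergent subgraph has $\bar\omega_\epsilon=\epsilon L(\gamma)$, with $L(\gamma)\ge1$. Every other non-empty proper subgraph has ${\rm Re}\,\bar\omega_\epsilon\ge1/(2n)$.

For $0\le\epsilon\le r$, the function $\Phi_\epsilon$ is convex, and $B$ can be chosen independently of $\epsilon$. Section II B also gives $|\Psi-\Psi^{\rm as}|\le B'\le{\rm poly}$. The asymptote $\Psi^{\rm as}$ is positively homogeneous and has Lipschitz constant at most $2L$.

### 1. A crude bound for complex $\epsilon$

In a sector, set $\tau_k=e^{-\ell_k}$. By Sec. II B, each of $U$ and $F$ is bounded above and below by multiples of a single monomial. Their coefficients are non-negative, so division by that monomial leaves a polynomial in the $\tau_k$ with a non-zero constant term.

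Call these polynomials $\tilde U$ and $\tilde F$. On the unit cube they lie between $e^{-\rm poly}$ and $e^{\rm poly}$, and their derivatives are at most $e^{\rm poly}$. The sector contributes

$$\int_0^1\prod_k d\tau_k\,\tau_k^{\bar\omega_\epsilon(\gamma_k)-1}\;\varphi(\tau),\qquad\varphi=\tilde U^{\omega-D/2}\tilde F^{-\omega}.\tag{A1}$$

Both $|\varphi|$ and its Lipschitz constant are at most $e^{\rm poly}$, uniformly for $|\epsilon|\le r$.

For each divergent $\gamma_k$, subtract the asymptote by writing $\varphi=\varphi|_{\tau_k=0}+\Delta_k\varphi$. In the first term the $\tau_k$ integral gives $1/(\epsilon L(\gamma_k))$. There are at most $d'$ such factors. For any non-empty set $\mathcal A$ of subtractions,

$$\Big|\Big(\prod_{k\in\mathcal A}\Delta_k\Big)\varphi\Big|\le e^{\rm poly}\min_{k\in\mathcal A}\tau_k\le e^{\rm poly}\prod_{k\in\mathcal A}\tau_k^{1/N}.$$

Since $L|\epsilon|\le1/(4N)$, the subtracted integrals converge uniformly. There are $N!\le e^{\rm poly}$ sectors. Therefore $h$ is analytic for $|\epsilon|\le r$, with

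$$|h(\epsilon)|\le e^{\rm poly}.\tag{A2}$$

### 2. A sharp bound for real $\epsilon$

Let $v_\gamma$ be the vector with components $-1$ on $\gamma$ and 0 elsewhere. In a sector, $y=\sum\ell_kv_{\gamma_k}$.

The function $\Phi_0^{\rm as}(y)=\lim_{\lambda\to\infty}\Phi_0(\lambda y)/\lambda$ is convex, homogeneous and non-negative. Its zero set $\mathcal C$ is therefore a convex cone. By Eq. (5), $\mathcal C$ is the union of the cones generated by chains of proper divergent subgraphs. It has dimension $d'$, and the vectors of any one longest chain $\beta_1\subset\dots\subset\beta_{d'}$ form a basis of its span.

For $c\in\mathcal C$, the function $\Phi_0(y+\lambda c)$ is convex in $\lambda\ge0$ and bounded above by $\Phi_0^{\rm as}(y)+B$. It is thus non-increasing:

$$\Phi_0(y+c)\le\Phi_0(y).\tag{A3}$$

Fix $0<\epsilon\le r$. By Eq. (7), the set $Y=\{y:\Phi_\epsilon+B\le t_0\}$ carries at least half of $J(\epsilon)$. For $y\in Y$, separate the divergent $\gamma_k$ from the others. This gives

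$$y=c+y',\qquad c\in\mathcal C,\qquad\|y'\|\le2n\,\Phi_\epsilon^{\rm as}(y)\le R\equiv2nt_0 .$$

Choose lines $e_i\in\beta_i\setminus\beta_{i-1}$, where $\beta_0=\emptyset$ and $\beta_{d'+1}=G$. Define

$$\Pi y=\sum_{i=1}^{d'}(y_{e_{i+1}}-y_{e_i})\,v_{\beta_i},\qquad v=\sum_{i=1}^{d'}v_{\beta_i}.$$

Then $\Pi$ is a projection onto the span of $\mathcal C$. The coefficients of $\Pi y'+Rv$ lie between 0 and $2R$. It follows that $\Pi y+Rv=c+\Pi y'+Rv$ belongs to $\mathcal C$. It also follows that this vector equals $y+y''$, with $\|y''\|\le(2N+1)R$.

For $\lambda>1$, consider the affine map

$$\mathcal Ty=y+(\lambda-1)(\Pi y+Rv)=\lambda\big[y+(1-1/\lambda)y''\big].$$

Its Jacobian is $\lambda^{d'}$. For $y\in Y$, Eq. (A3) gives $\Phi_0(\mathcal Ty)\le\Phi_0(y)$. The properties of $\Psi^{\rm as}$ give

$$\lambda^{-1}\Psi(\mathcal Ty)\le\Psi(y)+M_1,\qquad M_1=2L(2N+1)R+2B'.$$

Restricting the integral for $J(\epsilon/\lambda)$ to $\mathcal TY$, we obtain

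$$J(\epsilon/\lambda)\ge\tfrac12\,\lambda^{d'}e^{-\epsilon M_1}J(\epsilon).$$

Now let $\lambda\to\infty$. Since $2e<6$,

$$0<h(\epsilon)\le6h(0)\qquad\text{for }\ 0<\epsilon\le r_1\equiv\min(r,1/M_1).\tag{A4}$$

Integration over a unit cube shows that $J(r_1)\ge e^{-\rm poly}$. Hence $h(0)\ge e^{-\rm poly}$ as well.

### 3. Combination of the two bounds

We use the following case of the two-constants theorem. Let a function be analytic on a closed half-disc of radius $\bar r$. Suppose its modulus is at most $A_0$ on the diameter and at most $A_0e^H$ on the arc, with $H\ge1$. Then its modulus is at most $2A_0$ at points of the half-disc within $\bar r/(2H)$ of the center.

To see this, take the upper half of the unit disc. The harmonic function $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}$ equals 0 on the diameter and 1 on the arc, and it is at most $4|\zeta|/\pi$. The claim follows from the maximum principle and $e^{2/\pi}<2$.

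Apply this to $h(r_1\zeta^2)$. By Eqs. (A2) and (A4), we may take $A_0=6h(0)$ and $H\le{\rm poly}$. Hence

$$|h(\epsilon)|\le12h(0)\qquad\text{for }\ |\epsilon|\le r_1/(4H^2).$$

Up to a constant, the remaining factor in $\epsilon^dI$ is $\Gamma(\omega_0+L\epsilon)$, or $\Gamma(1+L\epsilon)$ if $\omega_0=0$. On a disc of radius $1/{\rm poly}$, its modulus is at most twice its value at the origin. Cauchy's inequality now gives Eq. (9), after the factor 24 is absorbed into $M$.

### 4. Counterterms

The function $\omega_0(\gamma)$ is submodular and non-negative, so its zeros are closed under union and intersection. They form a distributive lattice (cf. [19]). Consequently every maximal chain has length $d$, and there are at most $2^d$ zeros.

Submodular minimization [15] finds, in polynomial time, the smallest divergent subgraph containing a given line, if there is one. All other divergent subgraphs are unions of these.

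The highest pole in Eq. (A1) comes from setting $\tau_k=0$ along a longest chain. When a proper divergent $\gamma$ shrinks, $U$ factorizes into $U_\gamma U_{G/\gamma}$, and $V$ tends to $V_{G/\gamma}$. Summing over sectors gives the known formula (cf. [20])

$$c_0=\sum_{\beta_1\subset\dots\subset\beta_d}I(G/\beta_d)\prod_{i=1}^d\frac{\mathcal P(\beta_i/\beta_{i-1})}{L(\beta_i)} .\tag{A5}$$

Here the sum is over maximal chains of divergent subgraphs, and $\mathcal P=J/\prod\Gamma(\nu_e)$. Everything is evaluated at $D_0$, and $I(G/G)=1$. All terms are positive.

Minimal counterterms for logarithmic divergences are independent of masses and momenta. They may therefore be computed from graphs $\bar I$ with zero external momenta and mass $\mu$ on every line [21]. Include a factor $(\mu^2e^{\gamma_E})^\epsilon$ for each loop, which only enlarges $M$. With $Z(\emptyset)=1$,

$$Z(\gamma)=-\text{pole part of}\sum_{\gamma'\subsetneq\gamma}Z(\gamma')\,\bar I(\gamma/\gamma'),\qquad I_R=\lim_{\epsilon\to0}\sum_\gamma Z(\gamma)\,I(G/\gamma).$$

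The sums run over the lattice. Every quotient graph inherits the assumptions of Sec. II D.

Unfolding the recursion expresses $I_R$ as a sum of at most $C_d$ terms. Each term belongs to a chain that cuts $G$ into successive quotients. It is a product of one Laurent coefficient from each quotient, with indices adding up to $d$.

Maximal chains in the quotients concatenate to a maximal chain in $G$, and different choices give different chains. In Eq. (A5), concatenation changes only the loop numbers in the denominators, each by a factor of at most $L$. So the product of the leading coefficients of the quotients is at most $L^dc_0$.

By Eq. (9), each term is therefore at most $(LM)^dc_0$. Suppose that each coefficient is known to within $\eta'\le1$ times the leading coefficient of its own quotient. The total error is then at most $C_d\,\eta'(LM)^dc_0$. This completes the proof of Result 2.

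For $W_R$, replace $I(G/\gamma)$ by $W(G/\gamma)$ and use Eq. (15) for that factor.

### 5. The sum over cuts

Here $d'=d$ and $c_0=h(0)$, and we count the digits of $x$ in $n$. For complex $|\epsilon|\le r$, Eqs. (10) and (12) show that $O$ is analytic in $\epsilon$, with

$$|O|\le Cf(x)/\delta,\qquad|\partial O/\partial X|\le Cf(x)/(x\delta^2).$$

The coefficients of $Q^2UT$ are dominated by those of $F$. In each sector, $X$ is thus a Lipschitz function of the $\tau_k$, with constant at most $e^{\rm poly}$. The argument of Appendix A1 applies with $\varphi O$ in place of $\varphi$. Using $c_0\ge e^{-\rm poly}$, we find that $\epsilon^dW$ is analytic for $|\epsilon|\le r$, and

$$|\epsilon^dW|\le e^{\rm poly}\,\delta^{-2}\,c_0f(x).\tag{A6}$$

Take $H=M_2\ln(2/\delta)$, with $M_2$ a sufficiently large polynomial in $n$, and put $\rho=r_1/(8H)$. Consider

$$\hat W(\epsilon)=\Big(\frac{\epsilon}{\epsilon-2\rho}\Big)^dW(\epsilon)$$

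on the half-disc ${\rm Re}\,\epsilon\le\rho$, $|\epsilon-\rho|\le r_1/2$, where it is analytic.

On the diameter, the prefactor has modulus 1 and $|e^{-\Phi_\epsilon}|=e^{-\Phi_\rho}$. The argument for Eq. (13) gives $|O|\le C(2/\delta)^{L\rho}f(x)$ there, and $L\rho\ln(2/\delta)\le1$. Hence, by Eq. (A4),

$$|\hat W|\le A_0\equiv C\,c_0f(x)\,\rho^{-d}.$$

On the arc, $|\epsilon-2\rho|\ge r_1/4$. Eq. (A6) then gives $|\hat W|\le A_0e^H$, by the choice of $M_2$.

The disc $|\epsilon|\le\rho$ lies in the half-disc, within a distance $r_1/(4H)$ of its center. By Appendix A3, $|\hat W|\le2A_0$ on this disc. Therefore

$$|\epsilon^dW|\le2A_0(3\rho)^d=2C\,3^d\,c_0f(x)\qquad\text{for }|\epsilon|\le\rho .$$

Cauchy's inequality gives Eq. (15).
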